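\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dw}{d_{\mathrm W}}
\newcommand{\dc}{d_{\mathrm C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\ta}{\tilde a}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title{\bf Sharp rates for the Dirichlet approximation\\ of Cannings models at equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

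\begin{abstract}
We find the rate at which the stationary allele frequencies of a neutral Cannings model approach the Dirichlet distribution $\mathrm{Dir}(a_1,\dots,a_K)$. Let $\eps$ be, up to constants, the ratio of the probabilities of triple and pair mergers plus the reciprocal of the population size $N$, and let $\tau$ measure the departure of the mutations from parent independence. For every genealogy and every mutation matrix, the Wasserstein distance is $O(\eps+\tau)$ and the convex set distance is $O(\eps^\theta+\tau)$, where $\theta=\min\{1,a_1,\dots,a_K\}$. For the Wright--Fisher model with parent independent mutation, the two distances have exact orders $N^{-1}$ and $N^{-\theta}$. For parent independent mutation and any genealogy, $\eps$ is the exact order of the Wasserstein distance, except possibly when there are two symmetric alleles. The proofs rest on an integration by parts formula for the generating function of the allele counts.
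\end{abstract}

\section{Introduction}

A Cannings model \cite{Can} follows $N$ haploid individuals, each carrying one of $K\ge2$ alleles. In one generation, individual $p$ is replaced by $V_p$ children. The vector $V=(V_1,\dots,V_N)$ is exchangeable, has sum $N$, is not almost surely $(1,\dots,1)$, and is drawn afresh in each generation. Independently of the other children, a child of a type $j$ parent has type $k$ with probability $p_{jk}$. The Wright--Fisher model is the case where $V$ is symmetric multinomial. Mutation is \emph{parent independent} (PIM) if $p_{jk}$ depends only on $k$ for $j\neq k$. The allele frequencies form a Markov chain, whose stationary distribution is rarely explicit and is commonly replaced by a Dirichlet distribution.

Gan, R\"ollin and Ross \cite{GRR} bounded the error of this replacement by Stein's method. For the Wright--Fisher model with PIM, they obtained the order $N^{-1/2}$ for test functions with Lipschitz second derivatives, and at best $N^{-1/8}$ for indicators of convex sets. They also treated the Wright--Fisher model with general mutation and the Cannings model with PIM. The order $N^{-1}$ is known for smoother test functions. Ethier and Norman \cite{EN} proved it for $K=2$ and six bounded derivatives. For the Wright--Fisher model with PIM and general $K$, Braverman and Gan \cite{BG} give the bound $C(N^{-1}+N^{2-a_K/2})$ under four bounded derivatives, where $a_K$ is the last Dirichlet parameter. See also \cite{Ful} for a two-allele Moran model and \cite{GR} for infinitely many alleles.

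We prove optimal bounds for Lipschitz test functions and for indicators of convex sets. They hold for all Dirichlet parameters, all Cannings genealogies and all mutation matrices. Unlike the smooth function bounds of \cite{GRR}, they do not come with explicit constants.

\section{Main results}

Fix positive numbers $a=(a_1,\dots,a_K)$ and put
\[
s=\sum_j a_j,\qquad a_*=\min_j a_j,\qquad \theta=1\wedge a_*.
\]
Let $\Delta_K=\{x\in[0,1]^K:\sum_jx_j=1\}$, which we identify with a subset of $\R^{K-1}$ by dropping $x_K$. Let $Z$ have the Dirichlet law $\mu=\mathrm{Dir}(a)$, with density proportional to $\prod_jx_j^{a_j-1}$. We use the distances
\[
\dw(W,Z)=\sup_h|\E h(W)-\E h(Z)|,\qquad \dc(W,Z)=\sup_A|\PP[W\in A]-\PP[Z\in A]|,
\]
where $h$ ranges over the $1$-Lipschitz functions for the $L_1$-norm on $\R^{K-1}$, and $A$ over the convex sets. Throughout, $N\ge4$ and $(n)_r=n(n-1)\cdots(n-r+1)$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $a$ and may change from line to line.

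\subsection{Wright--Fisher model with general mutation structure}

\begin{theorem}\label{tWF}
Let $W$ be a stationary vector of allele frequencies of the Wright--Fisher model, and let $\tau=N\sum_{j\ne k}|p_{jk}-a_k/(2N)|$. Then
\[
\frac1{CN}\le \dw(W,Z)\le C\Bigl(\frac1N+\tau\Bigr),\qquad
\frac1{CN^\theta}\le \dc(W,Z)\le C\Bigl(\frac1{N^\theta}+\tau\Bigr).
\]
\end{theorem}

\begin{remark}
If all $a_j\geq1$ and $\tau=0$, the convex set distance has exact order $N^{-1}$, to be compared with the bound $N^{-1/8}$ of \cite{GRR}. There is no logarithmic factor at the critical value $a_*=1$, which includes the uniform distribution. The linear dependence on $\tau$ cannot be improved: if $p_{jk}=a_k'/(2N)$ for $j\ne k$, where $a'=(a_1+t,a_2,\dots,a_K)$ and $t$ is small, then $\tau$ and $\E W_1-\E Z_1$ both have order $t$.
\end{remark}

\subsection{Cannings model with general mutation structure}

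Let $\alpha=\E(V_1)_2$ and $\beta=\E(V_1)_3$. Two given children have the same parent with probability $c=\alpha/(N-1)$. Define
\[
\eps=\frac{\beta}{\alpha N}+\frac2N,\qquad \tau=\frac1c\sum_{j\ne k}\Bigl|p_{jk}-\frac{ca_k}2\Bigr|.
\]

\begin{theorem}\label{tC}
Let $W$ be a stationary vector of allele frequencies of any Cannings model, with any mutation matrix. Then
\[
\dw(W,Z)\le C(\eps+\tau),\qquad \dc(W,Z)\le C(\eps^\theta+\tau).
\]
\end{theorem}

\begin{theorem}\label{tL}
In the setting of Theorem~\ref{tC}, suppose that $\tau=0$ and that the total mutation probability $cs/2$ is at most $1/2$. Unless $K=2$ and $a_1=a_2$,
\[
\min\{\dw(W,Z),\dc(W,Z)\}\ge\eps/C.
\]
\end{theorem}

\begin{remark}
The condition $\eps\to0$ is M\"ohle's criterion \cite{Moh} for convergence of the genealogy to Kingman's coalescent. In this notation, the bounds of \cite{GRR} for $\tau=0$ give $O(\eps^{1/2})$ for smooth functions and at best $O(\eps^{1/8})$ for convex sets. Under the hypotheses of Theorem~\ref{tL}, $\eps$ is the exact order of $\dw$ for every genealogy, and also of $\dc$ if $a_*\ge1$.

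If $a_*<1$, we do not claim that $\eps^\theta$ is the exact order of $\dc$ for every genealogy, but it is the best bound in terms of $\eps$. It is attained whenever $\beta/\alpha$ is bounded, because the lower bounds of Theorem~\ref{tWF} hold for every Cannings model. It is also attained, under the hypotheses of Theorem~\ref{tL}, when $N/m$ parents have $m\ge C\log N$ children each. Indeed, then $c\asymp\eps=m/N$, and $NW_j$ dominates a $\mathrm{Bin}(N,ca_j/2)$ variable. So $\PP[W_j\le ca_j/4]\le e^{-Nca_j/16}$, whereas $\PP[Z_j\le ca_j/4]\ge c^{a_j}/C$.
\end{remark}

\subsection{Dirichlet approximation for band-limited test functions}

The upper bounds come from a single estimate. For $n\ge1$, let $\cB_n$ be the set of smooth $h:\R^{K-1}\to\R$ whose partial derivatives of order $r$ are bounded by $n^r$, for every $r\ge0$. Let $\cB_n^{\rm c}$ consist of those $h\in\cB_n$ of the form $h(x)=\PP[x+Y\in A]$, with $A$ convex and $Y$ a random vector. Put
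\[
\gamma=\frac1{56K},\qquad y_p=\frac{V_p}N,\qquad q=\sum_p\frac{(V_p)_2}{(N)_2},\qquad \rho=\psum_p y_p^3,
\]
where a primed sum runs over the $p$ with $V_p\ge2$. By the Cauchy--Schwarz inequality, and since $v^3\le2(v)_3+4(v)_2$ for $v\ge2$,
\begin{equation}\label{mom}
q\le\psum_p y_p^2\le2q,\qquad q^2\le\rho,\qquad \E q=c,\qquad \E\rho\le2c\eps,\qquad c\le2\eps.
\end{equation}

\begin{theorem}\label{tB}
In the setting of Theorem~\ref{tC}, let $1\le n\le\gamma/(8K\eps)$ and $h\in\cB_n$. Then
\[
|\E h(W)-\E h(Z)|\le C\Bigl(\eps n^{1-\theta}+\tau+\frac1c\,\E\bigl\{q\,\I[8Knq>\gamma]\bigr\}\Bigr).
\]
If $h\in\cB_n^{\rm c}$, the last term can be omitted.
\end{theorem}

To prove this, we start the chain from a Dirichlet mixture and add up the errors made in each generation. This is the prelimit generator comparison of \cite{Bra,BG}. As in \cite{GRR}, which uses \cite{Tav} for the limiting diffusion, the regularity of the semigroup is read off from lines of descent. The errors are expanded by Lindeberg's replacement method. The new ingredient is Lemma~\ref{lIBP}, which moves differences from the test function onto the Dirichlet density, even inside the remainder terms.

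Section~\ref{sGF} contains the estimates for one generation. We prove Theorem~\ref{tB} in Section~\ref{sB}, and Theorems~\ref{tWF}, \ref{tC} and~\ref{tL} in Section~\ref{sM}.

\paragraph{A simple example: weighted P\'olya urn.}
Let $e_1,\dots,e_K$ be the unit vectors of $\R^K$. Given $Z$, let $\xi_1,\xi_2,\dots$ be independent with $\PP[\xi_i=e_j\,|\,Z]=Z_j$. These are the successive draws from a P\'olya urn.

\begin{theorem}\label{tP}
Let $v_1,\dots,v_l\ge0$ be rational with sum $1$, and let $S=\sum_iv_i\xi_i$ and $Q=\sum_iv_i^2$. If $h\in\cB_n$ and $8KnQ\le\gamma$, then $|\E h(S)-\E h(Z)|\le CQn^{1-\theta}$. Moreover, $\dw(S,Z)\le CQ$ and $\dc(S,Z)\le CQ^\theta$.
\end{theorem}

For equal weights, sharp Wasserstein and Kolmogorov rates are known; see \cite{GoR,Jan}, and \cite{MPS,DF} for other mixing measures. We need unequal weights in Section~\ref{sB}. The proof is at the end of Section~\ref{sGF}.

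\section{Generating function estimates for the Dirichlet distribution}\label{sGF}

In this section $N\ge24$ and $L\ge4K$.

\subsection{Stein operator}

Let $u$ be a function on the count vectors $\{X\in\mathbb Z_+^K:|X|=N\}$. We pair it linearly with homogeneous polynomials of degree $N$ in $z_1,\dots,z_K$ by $\langle z^X,u\rangle=u(X)$. For $x\in\Delta_K$ and a list $b=(b_p)$ of non-negative integers, put
\[
\phi_i=\sum_jx_jz_j^i,\qquad \zeta=\phi_1,\qquad \Phi_b=\prod_p\phi_{b_p},\qquad d_{jk}=z_j-z_k,\qquad \eta_j=z_j-\zeta=\sum_kx_kd_{jk}.
\]
Thus $\Phi_b$ generates the allele counts when families of sizes $b_p$ receive independent types with law $x$. To $u$ we associate the polynomial $U(x)=\langle\zeta^N,u\rangle$. For a multi-index $r$,
\[
U^{[r]}(x)=(N)_{|r|}\langle\eta^r\zeta^{N-|r|},u\rangle
\]
is the derivative of $U$ at $x$ taken $r_j$ times in the fixed direction $e_j-x$, for each $j$. The Stein operator of the Dirichlet distribution is $\cA=\cA_1+\cA_2$, where
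\[
\cA_1U=\sum_ja_jU^{[e_j]},\qquad \cA_2U=\sum_jx_jU^{[2e_j]}.
\]
Let $\mu_j$ be the Dirichlet law on the face $\{x_j=0\}$ with parameters $(a_k)_{k\ne j}$; it is a point mass if $K=2$. The Stein identity \cite[Lemma~3.1]{GRR}, on the simplex and on the face, reads
\begin{equation}\label{stein}
\mu(\cA U)=0,\qquad \mu_j(\cA U)=a_j\mu_j(U^{[e_j]}).
\end{equation}
We write $\tmu$ for any of $\mu,\mu_1,\dots,\mu_K$ and $\ta$ for its parameter vector, with $\ta_j=0$ when $\tmu=\mu_j$. Let $\ta_*=\min_j\ta_j$.

\subsection{Bounds on differences}

Say that $u$ has \emph{type} $L$ if
\[
|\langle z^md_{j_1k_1}\cdots d_{j_rk_r},u\rangle|\le(L/N)^r
\]
for all $r\ge0$, all $|m|=N-r$ and all indices. For a polynomial $g$ in $z$, let $\|g\|$ be the infimum of $\sum_\nu|t_\nu|(L/N)^{r_\nu}$ over all representations $g=\sum_\nu t_\nu g_\nu$, in which $t_\nu\in\R$ and $g_\nu$ is a monomial times $r_\nu$ factors $d_{jk}$. This is a submultiplicative seminorm with $\|\phi_i\|\le1$. If $g$ is homogeneous of degree $N$ and $u$ has type $L$, then $|\langle g,u\rangle|\le\|g\|$.

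Call a list $b$ \emph{admissible} if $L\sum_p(b_p)_2\le\gamma N^2$ and $\sum_pb_p\ge3N/4$. The first condition implies
\begin{equation}\label{small}
b_p\le N/\sqrt{28KL}\le N/12\qquad\text{whenever }b_p\ge2.
\end{equation}

\begin{lemma}\label{lIBP}
Let $r\le6$, let $j_i\ne k_i$ for $1\le i\le r$, and put $\partial_i=\partial/\partial x_{j_i}-\partial/\partial x_{k_i}$. Let $f$ be smooth on the open simplex and vanish near all the faces $\{x_{j_i}=0\}$ and $\{x_{k_i}=0\}$. If $b$ is admissible, then
\[
\Bigl\|\int f\,\Phi_b\prod_{i=1}^rd_{j_ik_i}\,dx\Bigr\|\le CN^{-r}|f|_r,\qquad\text{where}\quad |f|_r=\sum_{I\subset\{1,\dots,r\}}\int\Bigl|\prod_{i\in I}\partial_i\,f\Bigr|\,dx.
\]
The same holds for integrals over a face to which all the $\partial_i$ are tangent.
\end{lemma}

\begin{proof}
Discard the zero entries of $b$. Write $(j,k)=(j_r,k_r)$ and $[v]=\sum_{t=0}^{v-1}z_j^tz_k^{v-1-t}$. Then $\partial_r\phi_v=d_{jk}[v]$ and
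\[
\zeta[v]=v\phi_v+\sum_ix_ig_{v,i},\qquad g_{v,i}=z_i\bigl([v]-vz_i^{v-1}\bigr).
\]
Changing one variable at a time in each monomial of $[v]$ gives $\|g_{v,i}\|\le(v)_2L/N$, and $g_{1,i}=0$. Let $b^{(p)}$ be $b$ with entry $p$ deleted. The product rule for $\partial_r(\zeta\Phi_b)$ gives
\begin{equation}\label{key}
\Bigl(1+\sum_pb_p\Bigr)d_{jk}\Phi_b=\partial_r(\zeta\Phi_b)-\sum_{p:\,b_p\ge2}\sum_ix_i\,g_{b_p,i}\,d_{jk}\Phi_{b^{(p)}}.
\end{equation}

Let $T=\lfloor\sqrt L\rfloor$. For $0\le t\le T$, let $A_r(t)$ be the best constant in the asserted inequality, over all indices, all $f$, and all lists with $L\sum(b_p)_2\le\gamma N^2$ and $\sum b_p\ge(3-t/T)N/4$. Trivially $A_r(t)\le L^r$. By \eqref{small}, deleting an entry $b_p\ge2$ takes a list of class $t$ to a list of class $t+1$. Appending an entry $1$ keeps it in class $t$.

Insert \eqref{key} into the integral and integrate the first term by parts. There are no boundary terms, because segments in direction $e_j-e_k$ end on the faces $\{x_j=0\}$ and $\{x_k=0\}$. We have $\sum b_p\ge N/2$, $|\partial_rf|_{r-1}\le|f|_r$ and $|x_if|_r\le7|f|_r$. Hence, for $r\geq1$ and $t<T$,
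\[
A_r(t)\le2A_{r-1}(t)+14K\gamma A_r(t+1)=2A_{r-1}(t)+\tfrac14A_r(t+1).
\]
By induction, upwards in $r$ and downwards in $t$, we get $A_r(t)\le4^r(1+L^62^{t-T})$. So $A_r(0)$ is bounded uniformly in $L$. The proof on a face is identical.
\end{proof}

\begin{lemma}\label{lD}
If $b$ is admissible and $m,r$ are multi-indices with $|m|,|r|\le6$, then
\[
\|\tmu(x^m\eta^r\Phi_b)\|\le CN^{-|r|}\prod_jL^{(r_j-m_j-\ta_j)_+}.
\]
\end{lemma}

\begin{proof}
First let $\tmu=\mu$. Expand $\eta^r$ into products $\prod_{i\le|r|}x_{k_i}d_{j_ik_i}$ with $k_i\ne j_i$. Fix one of them and let $m'_l=m_l+\#\{i:k_i=l\}$. Take a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The function $x^{m'}\prod_lx_l^{a_l-1}$ is the sum over $J\subset\{1,\dots,K\}$ of $\prod_lf_l(x_l)$, where
\[
f_l(t)=t^{a_l-1+m_l'}\chi(Lt)\quad(l\in J),\qquad f_l(t)=t^{a_l-1+m'_l}(1-\chi(Lt))\quad(l\notin J).
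\]
Fix $J$. Bound each $d_{j_ik_i}$ that has an index in $J$ by $L/N$, and charge it to that index. Apply Lemma~\ref{lIBP} to the remaining differences. By Leibniz' rule, the result is at most $CN^{-|r|}$ times a sum of boundedly many integrals $\int_{\Delta_K}\prod_lF_l(x_l)\,dx$. Here $F_l=L^{n_l}f_l$ for $l\in J$, $F_l=|f_l^{(n_l)}|$ for $l\notin J$, and $n_l-m_l'\le r_l-m_l$.

The integral of $F_l$ over $[0,2/L]$ is $O(L^{n_l-m_l'-a_l})$. On $[2/L,1]$, the function $F_l$ is a bounded multiple of $t^{a_l-1+m'_l-n_l}$. If this exponent is $-1$, the multiple is zero, since a polynomial of degree $n_l-1$ has been differentiated $n_l$ times. So in all cases
\[
\int_0^1F_l\le CL^{(r_l-m_l-a_l)_+}.
\]
Also $F_l\le C$ on $[1/K,1]$, because $L\ge4K$. Split the simplex according to which coordinate is largest, and integrate over the other coordinates separately. This gives the claim.

If $\tmu=\mu_j$, the left side vanishes unless $m_j=0$. In that case, bound the differences $d_{jk}$ arising from $\eta_j^{r_j}$ by $L/N$, and argue as above on the face.
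\end{proof}

In particular, if $u$ has type $L$, then
\begin{equation}\label{der}
|\tmu(x^mU^{[r]})|\le C\prod_jL^{(r_j-m_j-\ta_j)_+},\qquad |\tmu(\cA_1U)|+|\tmu(\cA_2U)|\le CL^{(1-\ta_*)_+}.
\end{equation}
When $a_*=1$, we also need the leading terms of three such integrals. Put
\[
H(U)=(s-1)\sum_{j:\,a_j=1}\mu_j(U^{[e_j]}),\qquad \kappa=\max\bigl(\{0\}\cup\{2-a_j:a_j>1\}\bigr)<1.
\]

\begin{lemma}\label{lH}
If $a_*=1$ and $u$ has type $L$, then up to errors $O(L^\kappa)$,
\[
\mu(\cA_1^2U)=-H(U),\qquad \sum_j\mu(x_jU^{[3e_j]})=H(U),\qquad \sum_{j,k}\mu(x_jx_kU^{[2e_j+2e_k]})=-2H(U).
\]
\end{lemma}

\begin{proof}
Note that $\cA_1^2U=\sum_{j,k}a_ja_kU^{[e_j+e_k]}-s\cA_1U$. By \eqref{der}, the term $\cA_1U$ and the terms with $j\ne k$ contribute $O(1)$, and the diagonal terms with $a_j>1$ contribute $O(L^\kappa)$.

Let $a_j=1$. Under $\mu$ we can write $x=te_j+(1-t)x'$, where $t\sim\mathrm{Beta}(1,s-1)$ and $x'\sim\mu_j$ are independent. Let $g(t)=\int U(te_j+(1-t)x')\,\mu_j(dx')$, so that $|g|\le1$ and $g'(0)=\mu_j(U^{[e_j]})$. For $i=0,1,2$,
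\[
\mu(x_j^iU^{[(i+2)e_j]})=(s-1)\int_0^1t^i(1-t)^{s+i}g^{(i+2)}(t)\,dt=(-1)^{i+1}\,i!\,(s-1)g'(0)+O(1).
\]
Here we integrated by parts $i+2$ times; there are no boundary terms at $t=1$, as $s\ge2$.
\end{proof}

\subsection{One generation}

We treat reproduction and mutation separately. In the first lemma, $V$ is deterministic.

\begin{lemma}\label{lR}
Let $u$ have type $L$, let $qL\le\gamma$, and put $G=\tmu\langle\Phi_V-\zeta^N,u\rangle$. Then
\begin{equation}\label{R12}
|G|\le CqL^{(1-\ta_*)_+},\qquad \bigl|G-\tfrac q2\tmu(\cA_2U)\bigr|\le C\rho L^{(2-\ta_*)_+}.
\end{equation}
If $\tmu=\mu$ and $a_*=1$, then
\begin{equation}\label{R3}
G-\tfrac q2\mu(\cA_2U)=(\Gamma_1(L)-\Gamma_2(L))H(U)+O\Bigl(\rho L^\kappa+\psum_py_p^2(1\wedge y_pL)^2+q\rho L^2\Bigr),
\end{equation}
where $\Gamma_1,\Gamma_2$ are non-increasing functions with values in $[0,C\rho]$, determined by $V$.
\end{lemma}

\begin{proof}
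Let $\psi_p=\phi_{V_p}-\zeta^{V_p}$, which vanishes if $V_p\le1$. Expand $\Phi_V=\prod_p(\zeta^{V_p}+\psi_p)$ over subsets, and group the subsets by their $k$ largest elements. For $k=1,2,3$, this gives
\begin{equation}\label{lind}
\Phi_V=\sum_{|I|<k}\zeta^{N-\sum_{p\in I}V_p}\prod_{p\in I}\psi_p+\sum_{|I|=k}\ \prod_{p\in I}\psi_p\prod_{p<\min I}\phi_{V_p}\prod_{p>\min I,\ p\notin I}\zeta^{V_p}.
\end{equation}
By \eqref{small}, in each non-zero term the factors other than the $\psi_p$ form a $\Phi_b$ with $b$ admissible.

Let $\Sigma_i=\sum_jx_j\eta_j^i$, so that $\Sigma_1=0$. Taylor's formula for $z_j^v=(\zeta+\eta_j)^v$ gives, for $r\ge2$,
\begin{equation}\label{tay}
\phi_v-\zeta^v=\sum_{2\le i<r}\binom vi\zeta^{v-i}\Sigma_i+\Theta_{v,r},\qquad
\Theta_{v,r}=\sum_{t=0}^{v-r}\binom{t+r-1}{r-1}\zeta^t\sum_jx_j\eta_j^rz_j^{v-r-t}.
\end{equation}
The coefficients in $\Theta_{v,r}$ sum to $\binom vr$. Consider a term of \eqref{lind} in which each $\psi_p$, $p\in I$, is replaced by $\binom{V_p}{r_p}\zeta^{V_p-r_p}\Sigma_{r_p}$ or by $\Theta_{V_p,r_p}$, with $\sum r_p\le6$. By Lemma~\ref{lD}, its $\tmu$-integral has seminorm at most
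\begin{equation}\label{rule}
C\,L^{(\sum_{p\in I}(r_p-1)-\ta_*)_+}\prod_{p\in I}y_p^{r_p}.
\end{equation}
Taking $k=1$ and $r_p=2$ gives the first bound of \eqref{R12}. For the second, take $k=2$. In the terms with $|I|=1$, use \eqref{tay} with $r=3$; the main parts add up to $\frac q2\tmu(\cA_2U)$. In the terms with $|I|=2$, use $r=2$. The remainders are bounded by \eqref{rule} and \eqref{mom}.

For \eqref{R3}, first replace $\phi_{V_p}$ by $\zeta^{V_p}$, one $p$ at a time, for each $p$ with $V_p\ge2$ and $y_pL>1$. As in \eqref{rule}, each replacement costs $O(y_p^2)$. By \eqref{der}, so does removing the contribution of $p$ from $\frac q2\mu(\cA_2U)$. Let $\mathcal S=\{p:V_p\ge2,\ y_pL\le1\}$ index the remaining families, and apply \eqref{lind} to them with $k=3$.

For $|I|=1$, use \eqref{tay} with $r=4$; the remainder is $O(y_p^4L^2)$. For $|I|=2$, keep $\Sigma_2$ from both factors; the remainders add up to $O(q\rho L^2)$. The terms with $|I|=3$ add up to $O(q^3L^2)=O(q\rho L^2)$. Lemma~\ref{lH}, applied to the terms containing $\Sigma_3$ and $\Sigma_2^2$, now gives \eqref{R3} with
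\[
\Gamma_1(L)=\frac1{(N)_3}\sum_{p\in\mathcal S}\binom{V_p}3,\qquad \Gamma_2(L)=\frac2{(N)_4}\sum_{\substack{p,p'\in\mathcal S\\p<p'}}\binom{V_p}2\binom{V_{p'}}2.\qedhere
\]
\end{proof}

Let $P=(p_{jk})$ and $\hat z_j=\sum_kp_{jk}z_k$. The function $u'(X)=\langle\hat z^X,u\rangle$ is the expectation of $u$ after mutation, and its polynomial is $U'(x)=U(xP)$. Since $\|\hat z_j\|\le1$ and $\|\hat z_j-\hat z_k\|\le L/N$, the map $u\mapsto u'$ preserves type $L$. This holds for any stochastic matrix $P$.

\begin{lemma}\label{lM}
Suppose that $c$ and $\tau$ are sufficiently small in terms of $a$, that $cL\le1$, and that $u$ has type $L$. Then
\begin{equation}\label{M1}
\tmu(U'-U)-\tfrac c2\tmu(\cA_1U')=O\bigl(c\tau L^{(1-\ta_*)_+}+c^2L^{(2-\ta_*)_+}\bigr).
\end{equation}
If $a_*=1$, then
\begin{equation}\label{M2}
\mu(U'-U)-\tfrac c2\mu(\cA_1U')=\tfrac{c^2}8H(U')+O(c\tau+c^2L^\kappa+c^3L^2).
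\end{equation}
\end{lemma}

\begin{proof}
The matrix $\Lambda=\log P=P-\mathrm{Id}+O(c^2)$ has zero row sums, and $\Lambda_{jk}=ca_k/2+O(c\tau+c^2)>0$ for $j\ne k$. So $e^{t\Lambda}$ is stochastic for $t\geq0$, and $U_t(x)=U(xe^{t\Lambda})$ is the polynomial of a function of type $L$. Let $D$ be differentiation along the vector field $x\Lambda=\sum_k(x\Lambda)_k(e_k-x)$. Then $\partial_tU_t=DU_t$, so
\[
U'-U=DU'-\int_0^1tD^2U_t\,dt=DU'-\tfrac12D^2U'+\tfrac12\int_0^1t^2D^3U_t\,dt.
\]
For $i\le3$, $D^iU$ is a linear combination of terms $x^mU^{[r]}$ with $|m|,|r|\le i$ and coefficients $O(c^i)$. The same is true of $D^iU-(\frac c2\cA_1)^iU$, with coefficients $O(c^i(\tau+c))$. By \eqref{der}, each such term has $\tmu$-integral $O(L^{(i-\ta_*)_+})$. The first expansion gives \eqref{M1}. The second gives \eqref{M2}, by Lemma~\ref{lH} and $cL\le1$.
\end{proof}

\subsection{Auxiliary results}

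For convex $A\subset\R^{K-1}$, let $A^r=A+[-r,r]^{K-1}$ and $A^{-r}=\{x:x+[-r,r]^{K-1}\subset A\}$. Both sets are convex.

\begin{lemma}\label{lShell}
For all convex $A$ and $r>0$, we have $\mu(A^r\setminus A^{-r})\le Cr^\theta$.
\end{lemma}

\begin{proof}
We can enlarge or shrink $A$ in one coordinate direction $i<K$ at a time. On each line in that direction, such a step changes a convex set by at most two intervals of length $r$. Given the coordinates other than $i$ and $K$, the ratio $Z_i/(Z_i+Z_K)$ has law $\mathrm{Beta}(a_i,a_K)$, which gives mass at most $Ct^\theta$ to an interval of length $t$. So each step changes the probability by at most $Cr^\theta\E(Z_i+Z_K)^{-\theta}$. The expectation is finite, because $a_i+a_K>\theta$.
\end{proof}

The next lemma is a version of the classical smoothing inequalities; compare \cite[Section~11]{BR}.

\begin{lemma}\label{lS}
Let $S$ take finitely many values in $\Delta_K$, let $\nu$ be the law of $S$ minus $\mu$, and let $n\ge1$. Then
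\[
\dw(S,Z)\le\frac Cn+C\sum_{m=1,2,4,\ldots\le n}\frac1m\sup_{h\in\cB_m}|\nu(h)|,\qquad
\dc(S,Z)\le\frac C{n^\theta}+2\sup_{h\in\cB^{\rm c}_n}|\nu(h)|.
\]
\end{lemma}

\begin{proof}
Let $Y$ have density proportional to $\prod_{i<K}(\sin(t_i/4)/t_i)^4$. It has a finite mean, and its characteristic function vanishes outside $[-1,1]^{K-1}$. For bounded $h$, let $h_m(x)=\E h(x+Y/m)$. By Bernstein's inequality \cite[Chapter~11]{Boas}, a function bounded by $1$ with spectrum in $[-m,m]^{K-1}$ belongs to $\cB_m$.

If $h$ is $1$-Lipschitz, we may subtract a constant and truncate, so that $|h|\le C$. Then $|h-h_m|\le C/m$. Hence $h_1/C\in\cB_1$ and $m(h_m-h_{m/2})/C\in\cB_m$, and telescoping gives the first bound.

For the second bound, choose $r=C/n$ so that $|Y/n|_\infty\le r$ with probability at least $3/4$. If $|y|_\infty\le r$, then $A\subset A^r-y\subset A^{2r}$ and $A^{-2r}\subset A^{-r}-y\subset A$. By Lemma~\ref{lShell},
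\[
\nu(A^r-y)\ge\nu(A)-Cr^\theta,\qquad -\nu(A^{-r}-y)\ge-\nu(A)-Cr^\theta.
\]
For other $y$, both left sides are at least $-\dc(S,Z)$. Average over $y=Y/n$, using the first inequality if $\nu(A)\ge0$ and the second otherwise. This gives
\[
\sup_{h\in\cB_n^{\rm c}}|\nu(h)|\ge\tfrac34|\nu(A)|-\tfrac14\dc(S,Z)-Cr^\theta,
\]
and we take the supremum over $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tP}]
Let $N$ be a large common denominator of the weights, and let $V_i=Nv_i$, so that $q\le Q$. The function $u(X)=h(X/N)$ has type $L=4Kn$. By \eqref{R12}, $|\E h(S)-\mu(U)|\le CQn^{1-\theta}$. As $N\to\infty$, $\mu(U)\to\E h(Z)$, which proves the first claim. The others follow from Lemma~\ref{lS} with $n=\gamma/(8KQ)$; they are trivial if this number is less than $1$.
\end{proof}

\section{Proof of Theorem~\ref{tB}: band-limited test functions}\label{sB}

We may assume that $\eps$ and $\tau$ are smaller than any given constant depending on $a$, since otherwise the bound is trivial. Then $N\ge24$, $c$ is small, and all $p_{jk}$ are at least $ca_k/4$. In particular, the chain converges to its unique stationary distribution.

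\subsection{Lines of descent}

Label the individuals of each generation. Given the offspring vector, assign the children to the parents uniformly at random. To each child attach an independent random map of $\{1,\dots,K\}$ into itself, which sends $j$ to $k$ with probability $p_{jk}$ and is applied to the type of the parent. We choose the law of this map so that, with probability $\sigma=cs/4$, it is an \emph{erasing} map, which is constant and takes the value $k$ with probability $a_k/s$, and with probability at least $1-(s+1)c$ it is the identity. This is possible because the matrix
\[
P-\tfrac c4(a_k)_{j,k}-(1-(s+1)c)\,\mathrm{Id}
\]
has non-negative entries and equal row sums.

Call the present generation $0$. Let $\cF_k$ record the parents and the maps in the last $k$ steps, and let $V^{(k)}$ be the offspring vector of generation $-k-1$, which is independent of $\cF_k$. Let $S_k(\xi)$ be the present frequency vector when generation $-k$ has types $\xi=(\xi_1,\dots,\xi_N)$. Let $u_k(X)$ be the average of $h(S_k(\xi))$ over all $\xi$ with counts $X$. Write $U_k$ and $U_k'$ for the polynomials of $u_k$ and $u_k'$.

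For an individual $p$ of generation $-k$, let $v_p$ be the fraction of the present population that descends from $p$. Let $w_p\le v_p$ be the fraction that does so along a line with no erasing map. Put
\[
\ell_p=1-e^{-nw_p},\qquad \lambda_k=\sum_p\ell_p\le n,\qquad L_k=4(K+\lambda_k)\le8Kn,\qquad \omega_k=1\wedge\lambda_k.
\]
Note that $cL_k\le2\gamma\le1$. Let $\mathsf e_r$ be the $r$th elementary symmetric polynomial of $\ell_1,\dots,\ell_N$.

\begin{lemma}\label{lType}
The function $u_k$ is a constant plus $4\omega_k$ times a function of type $L_k$.
\end{lemma}

\begin{proof}
Changing $\xi_p$ moves $S_k(\xi)$ by a vector of $L_1$-norm at most $2w_p$, which does not depend on the other types. Since $h\in\cB_n$, a mixed difference of $h(S_k(\xi))$ in the coordinates $p\in I$ is at most $\prod_{p\in I}(2\wedge2nw_p)\le\prod_{p\in I}4\ell_p$ in absolute value. An $r$-fold difference of $u_k$ is an average of such differences over a uniformly chosen $r$-set $I$. By Maclaurin's inequality, it is at most $4^r\mathsf e_r/\binom Nr\le(4\lambda_k/N)^r$. This proves the claim if $\lambda_k\ge1$. If $\lambda_k<1$, subtract one value of $u_k$; what remains is bounded by $N\cdot4\lambda_k/N$.
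\end{proof}

The expressions estimated in Lemmas~\ref{lR} and~\ref{lM} are linear in $u$ and vanish on constants. So these lemmas, and \eqref{der} with $r\neq0$, apply to $u_k$ and $u_k'$ with $L=L_k$ and an extra factor $\omega_k$ in the error bounds.

\begin{lemma}\label{lG}
The sequence $L_k$ is non-increasing. For any non-increasing $g\ge0$ and any $k_0\geq0$,
\[
c\,\E\Bigl[\sum_{k\ge k_0}\omega_kL_k^2g(L_k)\Bigm|\cF_{k_0}\Bigr]\le C\int_{4K}^{8Kn}g(t)\,dt.
\]
\end{lemma}

\begin{proof}
Going back one step, each $\ell_p$ is independently replaced by $0$ with probability $\sigma$. Then the values $t_1,t_2,\dots$ of the children of one parent are replaced by $1-\prod_i(1-t_i)$. This is at most $\sum_it_i$, so $\lambda_k$ is non-increasing. By Bonferroni's inequality, it is also at most
\[
\sum_it_i-\sum_{i<j}t_it_j+\sum_{i<j<l}t_it_jt_l.
\]
Three given children share a parent with probability $c'=c\beta/(\alpha(N-2))\le2c\eps$, and $\mathsf e_3\le n\mathsf e_2/3$. So $c'\mathsf e_3\le c\,\mathsf e_2/2$. Since $2\mathsf e_2\ge(\lambda_k^2-\lambda_k)_+$,
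\[
\E[\lambda_k-\lambda_{k+1}\,|\,\cF_k]\ge\sigma\lambda_k+(1-\sigma)^2(c\,\mathsf e_2-c'\mathsf e_3)\ge\frac{c\lambda_k(1+\lambda_k)}C\ge\frac{c\,\omega_kL_k^2}C.
\]
Now use $g(L_k)(L_k-L_{k+1})\le\int_{L_{k+1}}^{L_k}g$ and sum over $k$.
\end{proof}

Write $\sT(f(L))=c\,\E\sum_{k\ge0}\omega_kf(L_k)$. Taking $g(t)=t^{b-2}$ in Lemma~\ref{lG} gives
\begin{equation}\label{T1}
\sT(L^b)\le\begin{cases}C,&0\le b<1,\\ C\log(2n),&b=1,\\ Cn^{b-1},&1<b\le2.\end{cases}
\end{equation}
Taking $g(t)=(t\vee l)^{b-2}$ gives, for $l>0$ and $0\le b<1$,
\begin{equation}\label{T2}
\sT(L^b\,\I[L>l])\le Cl^{b-1},\qquad \sT\bigl((1\wedge L/l)^2\bigr)\le C/l.
\end{equation}
We use these bounds only for exponents $b$ determined by $a$.

\subsection{Summing over the generations}

If generation $-k-1$ has independent types with law $x$, then given $V^{(k)}=V$, generation $-k$ is exchangeable, and its counts before mutation are generated by $\Phi_V$. Therefore
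\begin{equation}\label{step}
\E[U_{k+1}(x)\,|\,\cF_k,\,V^{(k)}=V]=\langle\Phi_V,u_k'\rangle.
\end{equation}
Define
\[
G_k(V)=\tmu\langle\Phi_V-\zeta^N,u_k'\rangle,\quad I_k(V)=G_k(V)-\tfrac q2\tmu(\cA_2U_k'),\quad J_k=\tmu(U_k'-U_k)-\tfrac c2\tmu(\cA_1U_k').
\]
Let $\E_V$ denote expectation over an independent copy $V$ of the offspring vector. As $\E q=c$,
\begin{equation}\label{inc}
\E[\tmu(U_{k+1})-\tmu(U_k)\,|\,\cF_k]=\tfrac c2\tmu(\cA U_k')+\E_VI_k(V)+J_k.
\end{equation}
Take $\tmu=\mu$, so that the first term on the right vanishes by \eqref{stein}. The quantity $\E\mu(U_k)$ is the expectation of $h$ after $k$ steps of the chain started from $N$ draws of the P\'olya urn, and so it tends to $\E h(W)$. By Theorem~\ref{tP} with equal weights, $|\mu(U_0)-\E h(Z)|\le C\eps n^{1-\theta}$. Hence
\begin{equation}\label{tele}
\E h(W)-\E h(Z)=O(\eps n^{1-\theta})+\E_V\E\sum_kI_k(V)+\E\sum_kJ_k.
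\end{equation}
The sums converge absolutely, by \eqref{T1} with $b=0$. We fix $V$, and split the first sum according to whether $qL_k\le\gamma$ or not.

\medskip\noindent{\bf Terms with $qL_k\le\gamma$, and mutation, when $a_*\ne1$.}
By \eqref{T1}, $\sT(L^{(2-a_*)_+})\le Cn^{1-\theta}$ and $\sT(L^{1-\theta})\le C$. So \eqref{R12} and \eqref{M1} give
\[
\E\sum_k|I_k(V)|\,\I[qL_k\le\gamma]\le C\frac\rho cn^{1-\theta},\qquad \E\sum_k|J_k|\le C(\tau+cn^{1-\theta}).
\]
By \eqref{mom}, these terms contribute $O(\eps n^{1-\theta}+\tau)$ to \eqref{tele}.

\medskip\noindent{\bf The same terms when $a_*=1$.}
The argument just given would lose a logarithm, so we use \eqref{R3} and \eqref{M2}. By \eqref{T1} and \eqref{T2}, the error terms of \eqref{R3}, summed over the $k$ with $qL_k\le\gamma$, have expectation at most
\[
\frac Cc\Bigl(\rho+\psum_py_p^3+q\rho\cdot\frac\gamma q\Bigr)\le C\frac\rho c.
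\]
Those of \eqref{M2} contribute at most $C(\tau+c+c^2n)\le C(\tau+\eps)$.

For the main terms, we show that every stopping time $T$ satisfies
\begin{equation}\label{face}
\Bigl|c\,\E\sum_{k\ge T}H(U_k')\Bigr|\le C(1+\tau\log(2n)).
\end{equation}
Let $a_j=1$, and consider \eqref{inc} with $\tmu=\mu_j$, for which $\ta_*=0$. We have $|I_k(V)|\le C\omega_k\rho L_k^2$ for every $V$. This is \eqref{R12} if $qL_k\le\gamma$, and otherwise $|I_k(V)|\le C\omega_k(1+qL_k)\le C\omega_kq^2L_k^2$. Together with \eqref{stein}, \eqref{mom} and \eqref{M1}, this gives
\[
\E[\mu_j(U_{k+1})-\mu_j(U_k)\,|\,\cF_k]=\tfrac c2\mu_j\bigl((U_k')^{[e_j]}\bigr)+O\bigl(c\,\omega_k(\eps L_k^2+\tau L_k)\bigr).
\]
Multiply by $\I[k\ge T]$, take expectations and sum over $k$. The left side telescopes and is bounded by $2$, since $|U_k|\le1$. By \eqref{T1}, the errors add up to $O(\eps n+\tau\log(2n))$. This proves \eqref{face}.

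Now let $\Gamma$ be non-increasing with values in $[0,\bar\Gamma]$. For each $t$, the set $\{k:\Gamma(L_k)>t\}$ has the form $\{k\ge T\}$ for a stopping time $T$. Integrating \eqref{face} over $t\in[0,\bar\Gamma]$ gives
\[
\Bigl|\E\sum_k\Gamma(L_k)H(U_k')\Bigr|\le C\,\frac{\bar\Gamma}c\,(1+\tau\log(2n)).
\]
Apply this to $\Gamma_i(L)\,\I[qL\le\gamma]$ for $i=1,2$, and to the constant $c^2/8$. After averaging over $V$, the main terms contribute $O(\eps+\eps\tau\log(2n))=O(\eps+\tau)$ to \eqref{tele}.

\medskip\noindent{\bf Terms with $qL_k>\gamma$.}
These occur only if $8Knq>\gamma$, which we now assume. Then
\begin{equation}\label{big}
q>\eps,\qquad q^{1+\theta}\le Cq^2n^{1-\theta}\le C\rho n^{1-\theta}.
\end{equation}
Put $l=\gamma/q$. By \eqref{der}, the trivial bound $|G_k(V)|\le C\omega_k$, and \eqref{T2},
\begin{equation}\label{bad}
\E\sum_k\bigl|\tfrac q2\mu(\cA_2U_k')\bigr|\,\I[L_k>l]\le C\frac{q^{1+\theta}}c,\qquad \E\sum_k|G_k(V)|\,\I[L_k>l]\le C\frac qc.
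\end{equation}
Averaging over $V$, and using \eqref{big} and \eqref{mom}, proves the first assertion of Theorem~\ref{tB}.

\medskip\noindent{\bf Improvement for $h\in\cB_n^{\rm c}$.}
It is enough to improve the second bound of \eqref{bad} to $Cq^{1+\theta}/c$. If $l<4(K+1)$, then $q$ is bounded below and there is nothing to prove. Otherwise $\omega_k=1$ whenever $L_k>l$. Let $T=\min\{k:L_k\le l\}$. By Lemma~\ref{lG} with $g(t)=(t\vee l)^{-2}$,
\begin{equation}\label{ET}
\E[(T-k)_+\,|\,\cF_k]\le C\frac qc\,\I[T>k].
\end{equation}
Let $m_k$ be the fraction of the present population whose line back to generation $-k$ carries a map other than the identity, and put $R_k=m_k+\sum_pv_p^2$. Then $R_0=1/N$, the sequence $R_k$ is non-decreasing, and
\begin{equation}\label{Rk}
\E[R_{k+1}-R_k\,|\,\cF_k,\,V^{(k)}=V]\le q+Cc,\qquad \E[R_{k+1}-R_k\,|\,\cF_k]\le Cc.
\end{equation}

Identifying types with unit vectors, we have $|S_k(\xi)-\sum_pv_p\xi_p|_\infty\le m_k$. Let $\xi$ be drawn from the P\'olya urn. By Theorem~\ref{tP} and Lemma~\ref{lShell}, the law of $S_k(\xi)$ given $\cF_k$ is within $CR_k^\theta$ of $\mu$ in the convex set distance. Since $h$ is a mixture of indicators of convex sets,
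\[
|\mu(U_k)-\mu(h)|\le CR_k^\theta
\]
for every $k$ and every genealogy. Apply this at step $k+1$, and use \eqref{step}, \eqref{Rk} and Jensen's inequality, once for $V$ and once for the offspring vector $(1,\dots,1)$. As $c\le2\eps\le2q$, we obtain
\[
|G_k(V)|\le C(R_k+q)^\theta\le Cq^{\theta-1}(R_k+q).
\]
Finally, by \eqref{ET}, \eqref{Rk} and $1/N\le q$,
\[
\E\sum_{k<T}R_k=\frac{\E T}N+\sum_{k\ge0}\E\bigl[(R_{k+1}-R_k)(T-k-1)_+\bigr]\le C\frac qc\Bigl(\frac1N+c\,\E T\Bigr)\le C\frac{q^2}c.
\]
Hence $\E\sum_{k<T}|G_k(V)|\le Cq^{1+\theta}/c$, which completes the proof.\qed

\section{Proofs of Theorems~\ref{tWF}, \ref{tC} and~\ref{tL}: Wright--Fisher and Cannings models}\label{sM}

\begin{proof}[Proof of Theorem~\ref{tC}]
Let $n=\gamma/(8K\eps)$. If $n<1$, the bounds are trivial. Otherwise, Lemma~\ref{lS} and the second assertion of Theorem~\ref{tB} give
\[
\dc(W,Z)\le C(n^{-\theta}+\eps n^{1-\theta}+\tau)\le C(\eps^\theta+\tau).
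\]
Lemma~\ref{lS} and the first assertion give
\[
\dw(W,Z)\le C\eps+C\sum_{m=1,2,4,\ldots\le n}\Bigl(\frac\eps{m^{\theta}}+\frac\tau m+\frac{\E\{q\,\I[8Kmq>\gamma]\}}{cm}\Bigr)\le C\Bigl(\eps+\tau+\frac{\E q^2}c\Bigr),
\]
and $\E q^2\le2c\eps$ by \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tWF}]
Here $c=1/N$ and $\beta/\alpha\le1$, so $\eps\le3/N$ and the upper bounds follow from Theorem~\ref{tC}.

The lower bounds use only that $NW_j$ is an integer. The $1$-Lipschitz function $\mathrm{dist}(x_j,N^{-1}\mathbb Z)$ vanishes at $W$ and has $\mu$-integral at least $1/(CN)$. The convex sets $\{i/N<x_j<(i+1)/N\}$ never contain $W$. One of them has $\mu$-measure at least $1/N$, and the one with $i=0$ has $\mu$-measure at least $N^{-a_j}/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tL}]
Choose $j$ with $\bar a=a_j/s\ne1/2$, and let $\delta$ be the Wasserstein distance between $W_j$ and $Z_j$. Then $\delta\le\dw(W,Z)$. Since $\delta$ is the $L_1$-distance between two distribution functions on $[0,1]$, also $\delta\le\dc(W,Z)$. By the preceding proof, $\delta\ge1/(CN)$.

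Put $\pi=cs/2\le1/2$, $v=\bar a(1-\bar a)$ and $b=1-2\bar a\ne0$. In the stationary population, let $Y_i=\I[\text{individual $i$ has type $j$}]-\bar a$, and let $M_r=\E\,Y_1\cdots Y_r$. We have $M_1=0$ and $Y_i^2=bY_i+v$. The second and third central moments of $Z_j$ are
\[
M_2^*=\frac v{1+s},\qquad M_3^*=\frac{2bv}{(1+s)(2+s)}.
\]
By exchangeability, $\E(W_j-\bar a)^r=M_r+O(1/N)$, and so $M_r=M_r^*+O(\delta)$ for $r=2,3$.

Given the parents, the $Y_i$ are independent, and the mean of each is $1-\pi$ times the value of its parent. Recall that three given children share a parent with probability $c'=c\beta/(\alpha(N-2))$. Stationarity gives
\begin{align*}
(1-\pi)^{-2}M_2&=(1-c)M_2+cv,\\
(1-\pi)^{-3}M_3&=(1-3c+2c')M_3+3(c-c')bM_2+c'bv.
\end{align*}
Since $(1-\pi)^{-2}\ge1+2\pi+3\pi^2$, the first equation yields $M_2\le v/(1+s+3s^2c/4)$. Therefore $c\le C\delta$.

Divide the second equation by $c$. We have $((1-\pi)^{-3}-1)/c=3s/2+O(c)$, $c'\le c$, and $(3s/2+3)M_3^*=3bM_2^*$. It follows that
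\[
\frac{c'}c\,\bigl(bv-3bM_2^*+2M_3^*\bigr)=O(\delta+c)=O(\delta).
\]
The bracket equals $bvs^2/((1+s)(2+s))\ne0$. Hence $\eps\le c'/c+2/N\le C\delta$.
\end{proof}

\end{document}
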